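\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathfrak{D}^{s,k}_q}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ts}{\widetilde{s_0}}

\begin{document}

\title{\bf\Large Fractional Gagliardo--Nirenberg Inequalities via Taylor's
Formula: Pointwise Estimates and Optimal Target Spaces
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 26D10; Secondary 46E35, 42B25.
\endgraf \emph{Key words and phrases}. Gagliardo--Nirenberg inequality,
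averaged Taylor polynomial, sharp maximal function,
Calder\'on--Lozanovski\u{\i} space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
We give a short, self-contained proof of the pointwise fractional
Gagliardo--Nirenberg estimates of P.~Hu, Y.~Li, D.~Yang, and W.~Yuan, for
all their parameters and with their dependence on the smoothness index.
One application of Taylor's formula in one variable and one integration by
parts replace the shifted dyadic grids, telescoping lemmas, Poincar\'e
inequalities, and covering estimates of the original argument. The norm
inequalities in ball Banach function spaces follow. By testing them on
plane waves, we also obtain a short proof that the
Calder\'on--Lozanovski\u{\i} target is optimal, and this proof does not
need rearrangement invariance.}
\end{minipage}
\end{center}

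\tableofcontents

\section{Introduction}

The inequalities of Gagliardo \cite{Gag59} and Nirenberg \cite{Nir59} control
an intermediate amount of smoothness of a function by its size and by the
size of a higher derivative. For their form in fractional Sobolev spaces,
we refer to Brezis and Mironescu \cite{BM18}.

Many of these inequalities have pointwise versions. Ka{\l}amajska \cite{Kal94}
and Maz'ya and Shaposhnikova \cite{MS99} showed that, for integers
$1\le j<k$,
\begin{align*}
|\nabla^jf|\lesssim [M(f)]^{1-\frac jk}\left[M(|\nabla^kf|)\right]^{\frac jk}
\end{align*}
almost everywhere, $M$ being the Hardy--Littlewood maximal operator. Such a
bound gives a norm inequality for every pair of function lattices on which
$M$ is bounded. Le\'snik, Roskovec, and Soudsk\'y \cite{LRS} studied whether
the resulting target space is the smallest possible, and versions with a
$\BMO$ term can be found in \cite{Miy20,V14}.

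In the fractional setting, pointwise estimates for first order differences
were obtained by Maz'ya and Shaposhnikova \cite{MS02} and, with the sharp
maximal function, by Van Schaftingen \cite[Section 2]{V23}. Recently, Hu,
Li, Yang, and Yuan \cite{HLYY} treated differences of any order with three
independent integrability exponents, and built on this a theory of
fractional Gagliardo--Nirenberg inequalities in ball Banach function spaces.
The aim of this article is to give a simple proof of their pointwise theorem.

The statement requires some notation. Given $k\in\N$, $s\in(0,1)$,
$q\in[1,\infty)$, and a measurable function $f$ on $\R^n$, write
\begin{align*}
\Delta_h^kf(x):=\sum_{j=0}^k(-1)^{k-j}\binom kj f(x+jh),\qquad
\D(f)(x):=\left[\int_{\R^n}\frac{|\Delta_h^kf(x)|^q}{|h|^{n+skq}}\,dh
\right]^{\frac1q}.
\end{align*}
For $p\in[1,\infty)$, we use the $[0,\infty]$-valued maximal functions
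\begin{align*}
M_p(f)(x):=\sup_{Q\ni x}\left(\fint_Q|f|^p\right)^{\frac1p},\qquad
M_p^\sharp(f)(x):=\sup_{Q\ni x}\,\inf_{c\in\R}
\left(\fint_Q|f-c|^p\right)^{\frac1p},
\end{align*}
in which $Q$ runs over cubes. The following is \cite[Theorem 1.1]{HLYY},
with the exceptional set made explicit.

\begin{theorem}\label{thm-point}
Let $k\in\N$ and $p_1,p_2,q\in[1,\infty)$, and call $\theta\in(0,1]$
\emph{admissible} if
\begin{align}\label{eq-adm}
n\left(\frac{1-\theta}{p_1}+\frac{\theta}{p_2}-\frac1q\right)<\theta k.
\end{align}
Let $f\in W^{k,1}_{\rm loc}$ and let $x$ be a Lebesgue point of $f$.
\begin{enumerate}[{\rm(i)}]
\item If $0<s_0<\ts\le1$ are both admissible, then, for every
$s\in(s_0,\ts)$,
\begin{align*}
\D(f)(x)\lesssim[(s-s_0)(\ts-s)]^{-\frac1q}
\left[M^\sharp_{p_1}(f)(x)\right]^{1-s}
\left[M_{p_2}(|\nabla^kf|)(x)\right]^s.
\end{align*}
\item If $p_1\ge q$ and $n(\frac1{p_2}-\frac1q)<k$, then, for every
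$s\in(0,1)$,
\begin{align*}
\D(f)(x)\lesssim[s(1-s)]^{-\frac1q}
\left[M_{p_1}(f-f(x))(x)\right]^{1-s}
\left[M_{p_2}(|\nabla^kf|)(x)\right]^s.
\end{align*}
\end{enumerate}
The implicit constants are determined by $n,k,p_1,p_2,q$ and, in {\rm(i)},
by $s_0$ and $\ts$.
\end{theorem}

The proof in \cite{HLYY} dominates $\Delta_h^kf(x)$ by a series of local
polynomial approximation errors over shifted dyadic cubes, and estimates each
error by Poincar\'e inequalities. Most of these cubes do not contain $x$.
They are therefore regrouped under larger shifted cubes and counted before
the maximal functions at $x$ can be used.

We work instead on a single cube $Q$ centered at $x$. For $y\in Q$, we take
a smooth average of $f$ over the cube $(1-t)y+tQ$, which shrinks from $Q$ to
$y$ as $t$ decreases from $1$ to $0$, and apply Taylor's formula in $t$.
The main term is a polynomial in $y$, which $\Delta_h^k$ annihilates. The
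integrand of the remainder is bounded by an average of $|\nabla^kf|$ and,
after integration by parts, also by an average of $|f-c|$; see Lemma
\ref{lem-taylor}. All these cubes lie in $Q$, so Fubini's theorem does the
work of the covering argument. Condition \eqref{eq-adm} then says that a
power of $t$ is integrable near $0$.

\begin{remark}
The tools are classical, and our contribution is their combination. The
polynomial above is Sobolev's averaged Taylor polynomial; see
\cite[Chapter 4]{BrS08} and \cite[Section 1.1]{Maz11}. Integral
representations, and the device of placing derivatives either on the function
or on a smooth kernel, are familiar from pointwise interpolation inequalities
\cite{Kal94,MS99,Miy20,V14,V23}. Splitting an integral at a radius that
balances two bounds goes back to Hedberg \cite{Hed72} and is also done in
\cite{MS02,V23,HLYY}. Finally, \eqref{eq-Lq} below is a non-limiting form of
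the classical Gagliardo--Nirenberg inequality on a cube, and the second bound
in \eqref{eq-w} is a step in the usual proof of Poincar\'e's inequality on
convex sets. Our proof of Theorem \ref{thm-point} does not quote any result
from these works.
\end{remark}

As in \cite{HLYY}, taking norms gives the next result, which is
\cite[Theorem 1.3]{HLYY}. Ball Banach function spaces (BBF spaces), their
indices $p_X$, and the related spaces are defined in Section \ref{sec-norm}.

\begin{theorem}\label{thm-norm}
Let $k\in\N$ and $q\in[1,\infty)$, and let $X,Y$ be {\rm BBF} spaces with
$p_X,p_Y\in(1,\infty]$ and $n(\frac1{p_Y}-\frac1q)<k$. For some
$s_0\in(0,1)$, the following estimates hold for all $s\in(s_0,1)$, with
constants independent of $s$ and $f$.
\begin{enumerate}[{\rm(i)}]
\item If $f\in X\cap\dot W^{k,Y}$, then
\begin{align*}
\|\D(f)\|_{X^{1-s}Y^s}\lesssim[(s-s_0)(1-s)]^{-\frac1q}
\|f\|_X^{1-s}\|\nabla^kf\|_Y^s.
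\end{align*}
When $q<p_X$, this is also true with $s_0=0$.
\item If $f\in\BMO\cap\dot W^{k,Y}$, then
\begin{align*}
\|\D(f)\|_{Y^{1/s}}\lesssim[(s-s_0)(1-s)]^{-\frac1q}
\|f\|_{\BMO}^{1-s}\|\nabla^kf\|_Y^s.
\end{align*}
\end{enumerate}
\end{theorem}

For a fixed $s$, all the possible target spaces can be described.

\begin{theorem}\label{thm-fixed}
Let $k\in\N$, $s\in(0,1)$, and $q\in[1,\infty)$, and let $X,Y,B$ be
{\rm BBF} spaces with $p_X,p_Y\in(1,\infty]$.
\begin{enumerate}[{\rm(i)}]
\item If $n(\frac{1-s}{p_X}+\frac s{p_Y}-\frac1q)<sk$, then
\begin{align*}
\|\D(f)\|_{X^{1-s}Y^s}\lesssim\|f\|_X^{1-s}\|\nabla^kf\|_Y^s
\quad\text{for all }f\in X\cap\dot W^{k,Y}.
\end{align*}
The space on the left can be replaced by $B$ if and only if
$X^{1-s}Y^s\hookrightarrow B$.
\item If $n(\frac s{p_Y}-\frac1q)<sk$, then
\begin{align*}
\|\D(f)\|_{Y^{1/s}}\lesssim\|f\|_{\BMO}^{1-s}\|\nabla^kf\|_Y^s
\quad\text{for all }f\in\BMO\cap\dot W^{k,Y}.
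\end{align*}
The space on the left can be replaced by $B$ if and only if
$Y^{1/s}\hookrightarrow B$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item Theorem \ref{thm-fixed} contains \cite[Theorem 1.9]{HLYY}, where the
optimality is proved for rearrangement invariant $X$, $Y$, and $B$. To our
knowledge, the removal of this assumption is new. It allows, for example,
weighted Lebesgue spaces and Morrey spaces.
\item Our test functions are localized plane waves. Oscillating test
functions and averaging operators were used for this purpose in \cite{LRS},
in the case of first and second derivatives. Our wavelengths are chosen in
the same way as the radii of the separated bumps in \cite[Section 4]{HLYY}.
\item We do not revisit the limiting formulae of
\cite[Theorems 1.5 and 1.7]{HLYY}.
\end{enumerate}
\end{remark}

Section \ref{sec-point} contains the whole proof of Theorem \ref{thm-point}.
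Theorems \ref{thm-norm} and \ref{thm-fixed} are proved in Section
\ref{sec-norm}.

We use the following conventions. Function spaces are over $\R^n$, cubes
have edges parallel to the axes, $\fint_E:=|E|^{-1}\int_E$, and
$\lambda_+:=\max\{\lambda,0\}$. The open ball of center $x$ and radius $r$ is
$B(x,r)$, and $x$ is a Lebesgue point of $f$ if
$\fint_{B(x,r)}|f-f(x)|\to0$ as $r\to0^+$. We write $U\lesssim V$ for
$U\le CV$, where the constant $C$ does not depend on the functions involved.

\section{Proof of Theorem \ref{thm-point}}\label{sec-point}

Let $k,p_1,p_2,q,f$, and $x$ be as in Theorem \ref{thm-point}. Throughout
this section,
\begin{align*}
a:=M_{p_1}^\sharp(f)(x),\qquad b:=M_{p_2}(|\nabla^kf|)(x),\qquad
\omega(r):=\left[\fint_{B(0,r)}|\Delta_h^kf(x)|^q\,dh\right]^{\frac1q}.
\end{align*}
If $P$ is a polynomial of degree less than $k$, then
$\Delta_h^kf=\Delta_h^k(f-P)$. Hence the substitutions $y=x+jh$,
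$1\le j\le k$, give
\begin{align}\label{eq-poly}
\omega(r)\le C_{n,k}\left[|f(x)-P(x)|
+\left(\fint_{x+(-kr,kr)^n}|f-P|^q\right)^{\frac1q}\right].
\end{align}
Both parts of the theorem rest on the following estimate at one scale.

\begin{proposition}\label{prop-scale}
Suppose that $a,b\in(0,\infty)$ and that $\theta\in(0,1]$ is admissible,
so that
\begin{align*}
\delta(\theta):=\theta k
-n\left(\frac{1-\theta}{p_1}+\frac\theta{p_2}-\frac1q\right)_+>0.
\end{align*}
Then, for every $r\in(0,\infty)$,
\begin{align*}
\omega(r)\le\frac{C_{n,k}}{\delta(\theta)}\,a^{1-\theta}(r^kb)^\theta.
\end{align*}
\end{proposition}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm-point}]
If $a=0$ or $b=0$, then $f$ agrees almost everywhere, and at the Lebesgue
point $x$, with a polynomial of degree less than $k$, and so $\D(f)(x)=0$.
Note also that $\widetilde a:=M_{p_1}(f-f(x))(x)\ge a$. We may thus assume
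that $a,b\in(0,\infty)$ and, in (ii), that $\widetilde a<\infty$. Since
$|h|^{-n-skq}=(n+skq)\int_{|h|}^\infty r^{-n-skq-1}\,dr$, Tonelli's theorem
gives
\begin{align*}
[\D(f)(x)]^q=(n+skq)|B(0,1)|\int_0^\infty\frac{\omega(r)^q}{r^{skq}}\,
\frac{dr}r.
\end{align*}

For (i), put $\rho:=(a/b)^{1/k}$. By Proposition \ref{prop-scale},
$\omega(\rho\tau)\lesssim a\tau^{\theta k}$ for all $\tau>0$ and
$\theta\in\{s_0,\ts\}$. Therefore
\begin{align*}
[\D(f)(x)]^q
&\lesssim\frac{a^q}{\rho^{skq}}\left[\int_0^1\tau^{(\ts-s)kq}\,\frac{d\tau}\tau
+\int_1^\infty\tau^{(s_0-s)kq}\,\frac{d\tau}\tau\right]
=\frac{(\ts-s_0)\,(a^{1-s}b^s)^q}{kq\,(s-s_0)(\ts-s)}.
\end{align*}

In (ii), $\theta=1$ is admissible, so $\omega(r)\lesssim r^kb$. Moreover,
\eqref{eq-poly} with $P\equiv f(x)$ gives $\omega(r)\lesssim\widetilde a$,
because $q\le p_1$. The same computation thus applies with $(a,s_0,\ts)$
replaced by $(\widetilde a,0,1)$, and proves (ii).
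\end{proof}

The proposition needs one lemma. Let $Q:=(-\frac12,\frac12)^n$ and, for
$g\in L^1(Q)$, $y\in Q$, and $t\in(0,1]$, let
\begin{align*}
A_tg(y):=\int_Q|g((1-t)y+tz)|\,dz=\fint_{(1-t)y+tQ}|g|.
\end{align*}
The cube $(1-t)y+tQ$ contains $y$, lies in $Q$, and has measure $t^n$. In
particular,
\begin{align}\label{eq-sup}
A_tg(y)\le t^{-n}\|g\|_{L^1(Q)}.
\end{align}

\begin{lemma}\label{lem-taylor}
For each $f\in W^{k,1}_{\rm loc}$, there is a polynomial $P$ of degree less
than $k$ such that, at every Lebesgue point $y\in Q$ of $f$,
\begin{align}\label{eq-taylor}
|f(y)-P(y)|\le C_{n,k}\int_0^1
\min\left\{\inf_{c\in\R}A_t(f-c)(y),\ t^kA_t(|\nabla^kf|)(y)\right\}
\frac{dt}t.
\end{align}
\end{lemma}

\begin{proof}
Fix $\varphi\in C_{\rm c}^\infty(Q)$ with $\int\varphi=1$, and set
\begin{align*}
F_y(t):=\int_Qf((1-t)y+tz)\varphi(z)\,dz,\qquad t\in(0,1].
\end{align*}
Then $F_y\in C^k((0,1])$ and, for $0\le j\le k$,
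\begin{align}\label{eq-der}
F_y^{(j)}(t)=\sum_{|\alpha|=j}\frac{j!}{\alpha!}
\int_Q(\partial^\alpha f)((1-t)y+tz)\,(z-y)^\alpha\varphi(z)\,dz.
\end{align}
For smooth $f$ this is the chain rule. The general case follows by
mollifying $f$ since, by \eqref{eq-sup}, the right-hand sides then converge
locally uniformly in $t\in(0,1]$.

At $t=1$, the argument of $\partial^\alpha f$ in \eqref{eq-der} is $z$. Hence
\begin{align*}
P(y):=\sum_{j=0}^{k-1}\frac{(-1)^j}{j!}F_y^{(j)}(1)
\end{align*}
is a polynomial in $y$ of degree less than $k$. For $\varepsilon\in(0,1)$,
Taylor's formula at $t=1$ gives
\begin{align*}
\left|F_y(\varepsilon)-\sum_{j=0}^{k-1}\frac{(\varepsilon-1)^j}{j!}
F_y^{(j)}(1)\right|
\le\int_\varepsilon^1(t-\varepsilon)^{k-1}|F_y^{(k)}(t)|\,dt
\le\int_0^1t^k|F_y^{(k)}(t)|\,\frac{dt}t.
\end{align*}
If $y$ is a Lebesgue point, the left-hand side tends to $|f(y)-P(y)|$ as
$\varepsilon\to0^+$.

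It remains to bound $t^k|F_y^{(k)}(t)|$ by a multiple of each entry of the
minimum in \eqref{eq-taylor}. For the second entry, this is immediate from
\eqref{eq-der}. For the first, observe that, when $|\alpha|=k$ and $c\in\R$,
\begin{align*}
t^k(\partial^\alpha f)((1-t)y+tz)=\partial_z^\alpha\left[f((1-t)y+tz)-c\right].
\end{align*}
Integrating by parts in \eqref{eq-der} and using
$|\partial_z^\alpha[(z-y)^\alpha\varphi(z)]|\le C_{n,k}$ for $y,z\in Q$, we
get $t^k|F_y^{(k)}(t)|\lesssim A_t(f-c)(y)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-scale}]
In this proof, implicit constants depend only on $n$ and $k$. Replacing $f$
by $f(x+2kr\,\cdot)$ leaves $a$ unchanged and multiplies $b$ by $(2kr)^k$, so
we may assume that $x=0$ and $2kr=1$. The cube in \eqref{eq-poly} is then
$Q$. Take $P$ from Lemma \ref{lem-taylor}, and let $m_t(y)$ be the minimum
in \eqref{eq-taylor}. We estimate the two terms in \eqref{eq-poly}, using
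$\min\{U,V\}\le U^{1-\theta}V^\theta$ for both.

Since $A_tg(0)$ is an average over a cube containing $0$, we have
$m_t(0)\le\min\{a,t^kb\}$. Thus
\begin{align}\label{eq-center}
|f(0)-P(0)|\lesssim a^{1-\theta}b^\theta\int_0^1t^{\theta k}\,\frac{dt}t
\le\frac{a^{1-\theta}b^\theta}{\delta(\theta)}.
\end{align}

Next, let $c\in\R$ minimize $\int_Q|f-c|^{p_1}$, and put
\begin{align*}
w:=\frac{|f-c|^{p_1}}{a^{p_1}}+\frac{|\nabla^kf|^{p_2}}{b^{p_2}},\qquad
\frac1p:=\frac{1-\theta}{p_1}+\frac\theta{p_2}.
\end{align*}
Then $\int_Qw\le2$ and, by H\"older's inequality,
\begin{align}\label{eq-m}
m_t\le\min\left\{a(A_tw)^{\frac1{p_1}},\ t^kb(A_tw)^{\frac1{p_2}}\right\}
\le a^{1-\theta}b^\theta\,t^{\theta k}(A_tw)^{\frac1p}\quad\text{on }Q.
\end{align}
Moreover,
\begin{align}\label{eq-w}
\|A_tw\|_{L^\infty(Q)}\le2t^{-n},\qquad
\|A_tw\|_{L^1(Q)}=\int_Q\int_Qw((1-t)y+tz)\,dz\,dy\le2^{n+1}.
\end{align}
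The first bound is \eqref{eq-sup}. For the second, integrate first in $z$ if
$t\ge\frac12$, and first in $y$ otherwise. Using H\"older's inequality when
$q\le p$, and $(A_tw)^{q/p}\le(2t^{-n})^{q/p-1}A_tw$ when $q>p$, we infer
from \eqref{eq-w} that
\begin{align*}
\left\|(A_tw)^{\frac1p}\right\|_{L^q(Q)}\lesssim t^{-n(\frac1p-\frac1q)_+}.
\end{align*}
Together with \eqref{eq-taylor}, \eqref{eq-m}, and Minkowski's inequality,
this yields
\begin{align}\label{eq-Lq}
\|f-P\|_{L^q(Q)}\lesssim a^{1-\theta}b^\theta
\int_0^1t^{\delta(\theta)}\,\frac{dt}t
=\frac{a^{1-\theta}b^\theta}{\delta(\theta)}.
\end{align}
Inserting \eqref{eq-center} and \eqref{eq-Lq} into \eqref{eq-poly} proves
the proposition.
\end{proof}

\begin{remark}
The proof shows that the constant in Theorem \ref{thm-point}(i) is at most
$C_{n,k}/\min\{\delta(s_0),\delta(\ts)\}$. Under the hypotheses of Theorem
\ref{thm-point}(ii), we have $\delta(\theta)\ge\theta\delta(1)>0$ for all
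$\theta\in(0,1]$. The choice $s_0=s/2$ and $\ts=1$ then gives, uniformly in
$s\in(0,1)$,
\begin{align*}
\D(f)(x)\lesssim s^{-1}[s(1-s)]^{-\frac1q}
\left[M^\sharp_{p_1}(f)(x)\right]^{1-s}\left[M_{p_2}(|\nabla^kf|)(x)\right]^s.
\end{align*}
So the sharp maximal function can be used in (ii) at the cost of a factor
$s^{-1}$. This order is exact. Indeed, it is shown in the proof of
\cite[Proposition 2.14]{HLYY} that, for $f(x)=\log(1+|x|^2)$, both maximal
functions are bounded, while $\D(f)\gtrsim s^{-1-1/q}$ on $B(0,1)$ for small
$s$.
\end{remark}

\section{Proofs of Theorems \ref{thm-norm} and \ref{thm-fixed}}
\label{sec-norm}

We first recall the spaces involved, following \cite{SHYY17,HLYY}.

\begin{definition}
A Banach space $X$ of measurable functions, with $\|g\|_X:=\infty$ for
$g\notin X$, is a \emph{ball Banach function space} if it has the following
properties:
\begin{enumerate}[{\rm(i)}]
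\item $|g|\le|f|$ almost everywhere implies $\|g\|_X\le\|f\|_X$;
\item $0\le g_m\uparrow g$ almost everywhere implies
$\|g_m\|_X\uparrow\|g\|_X$;
\item for every ball $E$, we have $\mathbf1_E\in X$ and
$\int_E|g|\le C_E\|g\|_X$ for all $g\in X$.
\end{enumerate}
\end{definition}

Properties (i) and (ii) imply Fatou's lemma in $X$, namely
$\|\liminf_m|g_m|\,\|_X\le\liminf_m\|g_m\|_X$.

\begin{definition}
Let $X,Y$ be BBF spaces, $p\in(0,\infty)$, and $s\in(0,1)$.
\begin{enumerate}[{\rm(i)}]
\item The space $X^p$ is given by $\|g\|_{X^p}:=\|\,|g|^p\|_X^{1/p}$. The
\emph{lower generalized Boyd index} $p_X$ is the supremum of those $p>1$ for
which $X^{1/p}$ is a BBF space on which $M:=M_1$ is bounded. If there is no
such $p$, then $p_X:=1$.
\item The \emph{Calder\'on--Lozanovski\u{\i} space} $X^{1-s}Y^s$ is given by
\begin{align*}
\|g\|_{X^{1-s}Y^s}:=\inf\left\{\|u\|_X^{1-s}\|v\|_Y^s:\
|g|\le u^{1-s}v^s,\ 0\le u\in X,\ 0\le v\in Y\right\}.
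\end{align*}
\item The space $\dot W^{k,Y}$ consists of the $f\in L^1_{\rm loc}$ whose weak
derivatives of order $k$ lie in $Y$, and $\BMO$ of the $f\in L^1_{\rm loc}$
with $\|f\|_{\BMO}:=\|M_1^\sharp(f)\|_{L^\infty}<\infty$.
\end{enumerate}
\end{definition}

Directly from the definitions, $(L^\infty)^{1-s}Y^s=Y^{1/s}$ with equal
norms. If the derivatives of order $k$ of $f$ are locally integrable, then so
are those of lower order \cite[Section 1.1.2]{Maz11}, and hence
$\dot W^{k,Y}\subset W^{k,1}_{\rm loc}$. We shall also use the bounds
\begin{align}\label{eq-max}
\|M_p^\sharp(g)\|_X\le\|M_p(g)\|_X\lesssim\|g\|_X\quad(1\le p<p_X)
\end{align}
and
\begin{align}\label{eq-JN}
\|M_p^\sharp(g)\|_{L^\infty}\lesssim\|g\|_{\BMO}\quad(1\le p<\infty).
\end{align}
The first holds because $M_p(g)$ increases with $p$, and $M_p$ is bounded on
$X$ exactly when $M$ is bounded on $X^{1/p}$. The second is the
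John--Nirenberg inequality \cite{JN61}.

\begin{proof}[Proof of Theorem \ref{thm-norm}]
Choose $p_2\in[1,p_Y)$ with $n(\frac1{p_2}-\frac1q)<k$, and let $p_1:=1$.
Then $\ts:=1$ is admissible and, by continuity, so is some $s_0\in(0,1)$.
Theorem \ref{thm-point}(i) gives
\begin{align*}
\|\D(f)\|_{X^{1-s}Y^s}\lesssim[(s-s_0)(1-s)]^{-\frac1q}
\|M_{p_1}^\sharp(f)\|_X^{1-s}\|M_{p_2}(|\nabla^kf|)\|_Y^s,
\end{align*}
and the same is true with $L^\infty$ in place of $X$. Both estimates now
follow from \eqref{eq-max} and \eqref{eq-JN}. When $q<p_X$, we obtain (i)
with $s_0=0$ by using Theorem \ref{thm-point}(ii) with $p_1:=q$, since
$M_q(f-f(x))(x)\le2M_q(f)(x)$ at Lebesgue points.
\end{proof}

We turn to optimality. For $m\in\N$, let $\mathbb E_m$ be the operator that
replaces a function by its mean value on each dyadic cube of edge length
$2^{-m}$.

\begin{theorem}\label{thm-opt}
Let $X,Y,B$ be {\rm BBF} spaces, and suppose that the operators $\mathbb E_m$
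are uniformly bounded on $X$ and on $Y$. Let $k\in\N$. Let either
$Tf:=\D(f)$ with $s\in(0,1)$ and $q\in[1,\infty)$, or $Tf:=|\nabla^jf|$ with
$1\le j<k$ and $s:=j/k$. If
\begin{align}\label{eq-hyp}
\|Tf\|_B\lesssim\|f\|_X^{1-s}\|\nabla^kf\|_Y^s
\quad\text{for all }f\in C_{\rm c}^\infty,
\end{align}
then $X^{1-s}Y^s\hookrightarrow B$.
\end{theorem}

\begin{proof}
Since $Tf\le T(\operatorname{Re}f)+T(\operatorname{Im}f)$, we may apply
\eqref{eq-hyp} to complex-valued functions. We must show that, for all
nonnegative $u\in X$ and $v\in Y$,
\begin{align}\label{eq-uv}
\|u^{1-s}v^s\|_B\lesssim\|u\|_X^{1-s}\|v\|_Y^s.
\end{align}

Suppose first that $u=\sum_\nu a_\nu\mathbf1_{Q_\nu}$ and
$v=\sum_\nu b_\nu\mathbf1_{Q_\nu}$, with finitely many disjoint open cubes
$Q_\nu$ and $a_\nu,b_\nu>0$. For small $\varepsilon>0$, put
$\ell_\nu:=\varepsilon(a_\nu/b_\nu)^{1/k}$. Take
$\eta_\nu\in C_{\rm c}^\infty(Q_\nu)$ with $0\le\eta_\nu\le1$ and
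$|\partial^\alpha\eta_\nu|\le C_{n,k}\ell_\nu^{-|\alpha|}$ for
$|\alpha|\le k$, such that $\eta_\nu=1$ at the points of $Q_\nu$ whose
distance from $\partial Q_\nu$ exceeds $\ell_\nu$. Define
\begin{align*}
f_\varepsilon(x):=\sum_\nu a_\nu\eta_\nu(x)e^{ix_1/\ell_\nu}.
\end{align*}
Then $|f_\varepsilon|\le u$ and, by the Leibniz rule,
$|\nabla^kf_\varepsilon|\lesssim\varepsilon^{-k}v$.

Fix $x\in Q_\nu$. Once $\varepsilon$ is so small that
$\operatorname{dist}(x,\partial Q_\nu)>(k+1)\ell_\nu$, we have
\begin{align*}
|\Delta_h^kf_\varepsilon(x)|=a_\nu|e^{ih_1/\ell_\nu}-1|^k
\quad\text{for }|h|<\ell_\nu,\qquad
|\partial_1^jf_\varepsilon(x)|=a_\nu\ell_\nu^{-j}\quad\text{for }j\in\N.
\end{align*}
For either choice of $T$, it follows that
\begin{align*}
Tf_\varepsilon(x)\ge\gamma a_\nu\ell_\nu^{-sk}
=\gamma\varepsilon^{-sk}u(x)^{1-s}v(x)^s,
\end{align*}
where $\gamma:=[\int_{|h|<1}|e^{ih_1}-1|^{kq}|h|^{-n-skq}\,dh]^{1/q}>0$ in
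the fractional case and $\gamma:=1$ in the other. Letting
$\varepsilon\to0^+$ along a sequence, we obtain from Fatou's lemma in $B$
and \eqref{eq-hyp} that
\begin{align*}
\gamma\|u^{1-s}v^s\|_B
\le\liminf_{\varepsilon\to0^+}\varepsilon^{sk}\|Tf_\varepsilon\|_B
\lesssim\|u\|_X^{1-s}\|v\|_Y^s.
\end{align*}

For general $u$ and $v$, let $u_m$ and $v_m$ be the products of
$\mathbb E_mu$ and $\mathbb E_mv$ with the characteristic function of the
part of $[-m,m]^n$ on which both are positive. Up to null sets, these are
step functions of the form just treated, so
\begin{align*}
\|u_m^{1-s}v_m^s\|_B\lesssim\|\mathbb E_mu\|_X^{1-s}\|\mathbb E_mv\|_Y^s
\lesssim\|u\|_X^{1-s}\|v\|_Y^s.
\end{align*}
By Lebesgue's differentiation theorem, $u_m^{1-s}v_m^s\to u^{1-s}v^s$ almost
everywhere. A second use of Fatou's lemma gives \eqref{eq-uv}.
\end{proof}

\begin{remark}
Each $\mathbb E_m$ is a contraction on every rearrangement invariant Banach
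function space \cite[Chapter 2, Theorem 4.8]{BeS88}. Theorem \ref{thm-opt}
therefore contains both parts of \cite[Theorem 4.1]{HLYY}, including the
integer order statement by which those authors answered the question of
\cite{LRS} on Lorentz targets.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
In (ii), we take $X:=L^\infty$, for which $p_X=\infty$ and
$X^{1-s}Y^s=Y^{1/s}$. In both parts the hypothesis is a strict inequality, so
$s$ is admissible for some $p_1\in[1,p_X)$ and $p_2\in[1,p_Y)$. By
continuity, there are admissible $s_0$ and $\ts$ with $0<s_0<s<\ts<1$. The
two inequalities then follow from Theorem \ref{thm-point}(i),
\eqref{eq-max}, and \eqref{eq-JN}. They remain valid with $B$ on the left
whenever $X^{1-s}Y^s\hookrightarrow B$.

Conversely, either inequality with $B$ on the left implies \eqref{eq-hyp}
for $T=\D$; in (ii) this uses $\|f\|_{\BMO}\le\|f\|_{L^\infty}$. Since
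$|\mathbb E_mg|\le M(g)$, the operators $\mathbb E_m$ are uniformly bounded
on $X$ and $Y$ by \eqref{eq-max}. Theorem \ref{thm-opt} now gives
$X^{1-s}Y^s\hookrightarrow B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeS88} C. Bennett and R. Sharpley, Interpolation of Operators,
Academic Press, Boston, 1988.

\bibitem{BrS08} S. C. Brenner and L. R. Scott, The Mathematical Theory of
Finite Element Methods, third edition, Springer, New York, 2008.

\bibitem{BM18} H. Brezis and P. Mironescu, Gagliardo--Nirenberg inequalities
and non-inequalities: the full story, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 35 (2018), 1355--1376.

\bibitem{Gag59} E. Gagliardo, Ulteriori propriet\`a di alcune classi di
funzioni in pi\`u variabili, Ricerche Mat. 8 (1959), 24--51.

\bibitem{Hed72} L. I. Hedberg, On certain convolution inequalities, Proc.
Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HLYY} P. Hu, Y. Li, D. Yang and W. Yuan, Fractional
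Gagliardo--Nirenberg inequalities: pointwise estimates, sharp asymptotics,
and optimal target spaces, arXiv:2608.06813 (2026).

\bibitem{JN61} F. John and L. Nirenberg, On functions of bounded mean
oscillation, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{Kal94} A. Ka{\l}amajska, Pointwise multiplicative inequalities and
Nirenberg type estimates in weighted Sobolev spaces, Studia Math. 108 (1994),
275--290.

\bibitem{LRS} K. Le\'snik, T. Roskovec and F. Soudsk\'y, Optimal
Gagliardo--Nirenberg interpolation inequality for rearrangement invariant
spaces, arXiv:2112.11570.

\bibitem{Maz11} V. Maz'ya, Sobolev Spaces with Applications to Elliptic
Partial Differential Equations, second edition, Springer, Heidelberg, 2011.

\bibitem{MS99} V. Maz'ya and T. Shaposhnikova, On pointwise interpolation
inequalities for derivatives, Math. Bohem. 124 (1999), 131--148.

\bibitem{MS02} V. Maz'ya and T. Shaposhnikova, On the Brezis and Mironescu
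conjecture concerning a Gagliardo--Nirenberg inequality for fractional
Sobolev norms, J. Math. Pures Appl. 81 (2002), 877--884.

\bibitem{Miy20} Y. Miyazaki, A short proof of the Gagliardo--Nirenberg
inequality with BMO term, Proc. Amer. Math. Soc. 148 (2020), 4257--4261.

\bibitem{Nir59} L. Nirenberg, On elliptic partial differential equations,
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{SHYY17} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for
ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{V14} J. Van Schaftingen, Interpolation inequalities between Sobolev
and Morrey--Campanato spaces: a common gateway to concentration-compactness
and Gagliardo--Nirenberg interpolation inequalities, Port. Math. 71 (2014),
159--175.

\bibitem{V23} J. Van Schaftingen, Fractional Gagliardo--Nirenberg
interpolation inequality and bounded mean oscillation, C. R. Math. Acad. Sci.
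Paris 361 (2023), 1041--1049.

\end{thebibliography}

\end{document}
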